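\documentclass[preprint,a4paper,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\E{\mathsf{E}\,}
\def\var{\mathsf{var}\,}
\def\P{\mathsf{P}}
\def\L{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Estimating generalised Lyapunov exponents at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the generalised Lyapunov exponent $\ell(q)$, $q>0$, of a product of $d\times d$ random matrices, $d\ge2$, can be estimated from $n$ draws of the matrices. Under a bound on the moment of order $pq$ of the matrix norm, $1<p\le\infty$, the smallest worst-case error has the exact order $n^{-\rho}$, where $\rho=(1-1/p)/[1+(d-1)\max(1,q)]$. No irreducibility, smoothness or invertibility is assumed. A single Monte Carlo algorithm, whose cost is linear in $n$ up to logarithms, attains this rate for every $p$. It also attains the rate $n^{-1/2}$ for each fixed ensemble with a finite moment of order $2q$. We compare it with the Resampled Monte Carlo method of Vanneste, whose efficiency was established for $d=1$ and conjectured for $d>1$. The conjectured linear growth of the variance holds for irreducible ensembles but fails in general. That method is optimal up to a logarithm when $p\le2$, and it loses a power of $n$ for bounded matrices when $q\le1$.
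\end{abstract}

\maketitle

\section{Introduction}

The moments of a product of independent, identically distributed random matrices grow exponentially with the number $N$ of factors. Their growth rates, the generalised Lyapunov exponents $\ell(q)$, describe fluctuations in disordered systems \cite{CPV} and the stretching statistics of random flows \cite{HV}. They are also studied under the names of $p$-radius and matrix pressure \cite{Prot,JP,Mor16}. Closed forms are rare, and direct sampling is expensive because the moments are carried by exponentially unlikely products.

Vanneste \cite{V} addressed this difficulty with the Resampled Monte Carlo (RMC) method, which evolves $K$ vectors and resamples them after every multiplication. He showed that RMC is unbiased for the moments. For scalars ($d=1$) he found a relative variance proportional to $N/K$, and he conjectured that for matrices only the constant changes. Linear variance bounds have since been proved for general particle methods under mixing or drift conditions \cite{CDG,WKJ}, and there are related error bounds for cloning algorithms \cite{AGJ}. The constants in these bounds reflect the stability of the underlying chain, here the chain of directions of the vectors. They give no guarantee that is uniform over ensembles, and they do not say whether another method could make better use of the same matrices.

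The aim of this paper is to find the best accuracy that any sampling method can guarantee, and an algorithm that achieves it. For $q>0$, $d\ge2$, $1<p\le\infty$ and $\Gamma>1$, let $\cE_p(\Gamma)$ be the class of ensembles of real $d\times d$ matrices with $\ell(q)$ finite and
\begin{equation}\label{class}
\left(\E\|A\|^{pq}\right)^{1/p}\le\Gamma\,\e^{\ell(q)} .
\end{equation}
For $p=\infty$ the left-hand side is the essential supremum of $\|A\|^q$. For $p=2$, (\ref{class}) is the matrix analogue of a bound on the constant in Vanneste's variance formula. Our main result (propositions \ref{p:main} and \ref{p:lower}) is that the smallest error that can be guaranteed on $\cE_p(\Gamma)$ with $n$ draws has the exact order
\begin{equation}\label{rate}
n^{-\rho},\quad\textrm{where}\quad \rho=\frac{1-1/p}{r+1}\quad\textrm{and}\quad r=(d-1)\max(1,q).
\end{equation}
The algorithm that attains it, which we call pooled RMC, stores the $n$ matrices and reuses them. It needs neither $p$ nor $\Gamma$, and it takes $n(\log n)^{O(1)}$ operations. On each fixed ensemble with $\E\|A\|^{2q}<\infty$ its error is $O(n^{-1/2})$. The main step of the analysis compares the exponent of the stored sample with that of the true ensemble. We do this by sorting the matrices into classes of increasing rarity and combining the errors of the classes by convexity.

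We also analyse RMC itself. Vanneste's conjecture is true for irreducible ensembles, but there is a pair of matrices for which the leading term of the relative variance is at least of order $N^d/K$. RMC nevertheless attains (\ref{rate}) up to a logarithm when $p\le2$. For bounded matrices and $q\le1$ its worst-case error is $n^{-1/(d+1)}$ up to logarithms, whereas that of pooled RMC is $n^{-1/d}$.

Several earlier ideas are used. Invariant norms for $\ell(q)$ go back to Protasov \cite{Prot}; see also Ref.~\cite{GLP}. We need a polynomial bound on transient growth that is uniform over ensembles. Its analogue for the joint spectral radius was conjectured by Epperlein and Wirth \cite{EW} and proved by Colbrook and Stepaniants \cite{CS}. Our proof for moments starts, as theirs does, from a nearly extremal norm written in adapted coordinates. The low operation count relies on sampling by Lewis weights \cite{Lewis,BLM,CP}. There are also deterministic methods for $\ell(q)$ \cite{JP,Mor16,Mor19}. These take the law of the matrices as input, whereas we assume only that it can be sampled.

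Section \ref{s:gle} collects the properties of $\ell(q)$ that we need. RMC is analysed in section \ref{s:rmc}, and pooled RMC in section \ref{s:pool}. The examples of section \ref{s:ex} provide the lower bounds, and section \ref{s:disc} discusses the scope of the results. Three longer proofs and a pseudocode are given in appendices.

\section{Generalised Lyapunov exponents}\label{s:gle}

\subsection{Definitions and basic properties}

We fix $q>0$ and $d\ge2$, and write $\theta=\max(1,q)$ and $p'=p/(p-1)$, with $p'=1$ for $p=\infty$. Norms are Euclidean, and $\nu$ is the uniform law on the coordinate vectors $e_1,\dots,e_d$. We write $\alpha(f)$ for the integral of $f$ against a measure $\alpha$, and $\alpha(f;T)$ for the integral over a set $T$. The positive constants $c$ and $C$ may change from line to line. They depend only on $d$, $q$, $p$, $\Gamma$ and a failure probability $\delta\in(0,1)$. We write $a\asymp b$ for $cb\le a\le Cb$.

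It is convenient to allow unnormalised ensembles. For a finite positive measure $\alpha$ on $\R^{d\times d}$ with $|\alpha|:=\alpha(\|A\|^q)<\infty$, let
\[
M_N(\alpha)=\int\|A_N\cdots A_1\|^q\,\d\alpha^{\otimes N},\qquad
\lambda(\alpha)=\lim_{N\to\infty}M_N(\alpha)^{1/N}.
\]
By submultiplicativity the limit exists and $M_N\ge\lambda^N$. If the matrices have law $\mu$, then $\ell(q)=\log\lambda(\mu)$. We also set
\[
(\L_\alpha f)(x)=\int f(Ax)\,\d\alpha(A),\qquad h_N=\L_\alpha^N\|\cdot\|^q .
\]

We call $f\ge0$ a \emph{gauge} if $f(tx)=|t|^qf(x)$ and $f^{1/\theta}$ is subadditive. Gauges are continuous, and $\|Bx\|^q$ is a gauge for any matrix $B$. By Minkowski's inequality, sums of gauges are gauges and $\L_\alpha$ maps gauges to gauges. Subadditivity gives
\begin{equation}\label{nu}
\max_{\|x\|=1}f(x)\le d^\theta\nu(f),\quad\textrm{hence}\quad d^{-\theta}M_N\le\nu(h_N)\le M_N .
\end{equation}
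A gauge on $\R^k$ that vanishes only at $0$ has an Auerbach basis, that is, a basis $v_1,\dots,v_k$ with $f(v_i)=1$ and
\begin{equation}\label{auer}
\max_i|c_i|^q\le f\Big(\sum_i c_iv_i\Big)\le k^\theta\max_i|c_i|^q .
\end{equation}
To obtain it, maximise $|\det(v_1,\dots,v_k)|$ subject to $f(v_i)\le1$. Cramer's rule gives the first inequality and subadditivity the second.

Two comparison properties will be used. Write $\alpha\preceq\beta$ if $\alpha(|u|^q)\le\beta(|u|^q)$ for every linear functional $u$ on $\R^{d\times d}$. Then
\begin{equation}\label{mono}
\alpha\preceq\beta\quad\textrm{implies}\quad\lambda(\alpha)\le\lambda(\beta).
\end{equation}
Indeed, let $\cC$ be the cone of positive mixtures of the functions $x\mapsto|y\cdot x|^q$. It contains $\|\cdot\|^q$ and is preserved by $\L_\alpha$, and $\L_\alpha h\le\L_\beta h$ for $h\in\cC$. Induction gives $\L_\alpha^Nh\le\L_\beta^Nh$. The second property, of the kind found by Kingman \cite{King}, is that
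\begin{equation}\label{Phi}
\Phi(w)=\log\lambda(\e^w\mu)
\end{equation}
is convex in the bounded function $w(A)$. This holds because each $\log M_N(\e^w\mu)$ is convex by H\"older's inequality.

\subsection{Eigenvalue problem}

The eigenfunction of $\L_\alpha$ may vanish, or be very small, in some directions. We therefore complement it with an approximate eigenfunction whose variation over the sphere is under control.

\begin{proposition}\label{p:gauge}
Let $\alpha$ be a finite positive measure with $|\alpha|<\infty$.
\begin{enumerate}
\item If $\lambda(\alpha)>0$, there is a gauge $f$ with $\max_{\|x\|=1}f(x)=1$ and $\L_\alpha f=\lambda(\alpha)f$. It is positive on the unit sphere if $\alpha$ is irreducible, that is, if no proper non-zero subspace is invariant under almost all the matrices.
\item Let $z>0$ satisfy $\lambda(\alpha)\le z$ and $|\alpha|\le\Gamma z$. For each $0<\eps\le1$ there is a gauge $g$ with
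\[
\|x\|^q\le g(x)\le C\eps^{-r}\|x\|^q\quad\textrm{and}\quad\L_\alpha g\le z(1+\eps)g .
\]
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{a:gauge}. Two consequences hold under the hypotheses of the second part. Taking $\eps=1/N$ and using (\ref{nu}) gives
\begin{equation}\label{growth}
d^{-\theta}\lambda(\alpha)^N\le\nu(h_N)\le CN^rz^N .
\end{equation}
Next, let $\beta$ be a positive measure with $0<|\beta|\le\Gamma z$. Then $\L_{\alpha+\beta}\,g\le[z(1+\eps)+C\eps^{-r}|\beta|]g$, and the choice $\eps^{r+1}=|\beta|/(\Gamma z)$ gives
\begin{equation}\label{pert}
\lambda(\alpha+\beta)\le z\left[1+C(|\beta|/z)^{1/(r+1)}\right].
\end{equation}
We apply these two bounds with $\Gamma$ replaced by a larger constant when necessary.

\section{Resampled Monte Carlo}\label{s:rmc}

\subsection{Algorithm}

The algorithm of Ref.~\cite{V} can be written as a recursion for a measure $\sigma_t$ on the unit sphere, with total mass $Z_t$. At step $t=1,\dots,N$, draw $K$ independent pairs $(E^{(k)},A^{(k)})$ from $(\sigma_{t-1}/Z_{t-1})\otimes\mu$. Then place the mass $Z_{t-1}\|A^{(k)}E^{(k)}\|^q/K$ at the direction of each $A^{(k)}E^{(k)}$. If $Z_t=0$, all later measures are zero. The estimate of $\ell(q)$ is $N^{-1}\log Z_N$, and it uses $n=NK$ matrices.

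Ref.~\cite{V} starts from a single vector. We take $\sigma_0=\nu$, since a single vector may lie in an invariant subspace with slower growth. For any gauge $f$,
\begin{equation}\label{step}
\sigma_t(f)=\frac{Z_{t-1}}{K}\sum_{k=1}^Kf(A^{(k)}E^{(k)}),\qquad
\mathsf{E}_{t-1}\,\sigma_t(f)=\sigma_{t-1}(\L_\mu f),
\end{equation}
where the subscript on $\mathsf{E}$ denotes conditioning on the first $t-1$ steps. Multiplying all the matrices by a scalar shifts $\ell(q)$ and its estimate equally, so in proofs we may take $\lambda(\mu)=1$.

\subsection{Analysis}

We begin with the variance, using the standard martingale decomposition for particle methods \cite{DM}.

\begin{proposition}\label{p:var}
Let $\mu\in\cE_2(\Gamma)$. For any initial law $\sigma_0$ we have $\E Z_N=\sigma_0(h_N)$ and
\begin{equation}\label{varid}
\var Z_N=\frac1K\sum_{t=1}^N\E\!\left[Z_{t-1}^2\,\mathsf{var}_{t-1}\,h_{N-t}(AE)\right],
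\end{equation}
where $(E,A)$ is one of the pairs drawn at step $t$. If $\mu$ is irreducible and $1/H$ is the minimum on the sphere of the eigenfunction $f$ of proposition \ref{p:gauge}, then
\begin{equation}\label{linear}
\frac{\var Z_N}{(\E Z_N)^2}\le H^4\left[\left(1+\frac{\Gamma^2H^2}{K}\right)^N-1\right].
\end{equation}
\end{proposition}

By (\ref{step}), $\sigma_t(h_{N-t})$ is a martingale that runs from $\sigma_0(h_N)$ to $Z_N$. Adding the variances of its increments gives (\ref{varid}). In the irreducible case, with $\lambda=1$, the inequalities $f\le\|\cdot\|^q\le Hf$ give $1/H\le h_t\le H$ on the sphere. With $a=\Gamma^2H^2/K$, (\ref{varid}) then yields $\var Z_N\le a\sum_{t<N}\E Z_t^2$. By induction $\E Z_t^2\le H^2(1+a)^t$, and (\ref{linear}) follows.

For $K\ge N$ the bound (\ref{linear}) is $N/K$ times a factor that depends on the ensemble, as conjectured in Ref.~\cite{V}. We note that (\ref{varid}) differs from proposition 4 of that paper. The double sum given there is the second moment of the conditional expectation of $Z_N$ given the matrices. It is exact for $d=1$, but for $d>1$ it omits the noise of the resampling.

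The constant $H$ is not bounded on $\cE_2(\Gamma)$. A guarantee for the whole class requires a larger population.

\begin{proposition}\label{p:rmc}
Let $\mu\in\cE_p(\Gamma)$, $N\ge2$ and $K\ge CN^s$, where $s=rp'+\max(1,p'-1)$. With probability at least $1-\delta$,
\[
\left|N^{-1}\log Z_N-\ell(q)\right|\le C\,\frac{\log N}{N}.
\]
\end{proposition}

To prove this, let $\lambda=1$ and take $f$ and $g$ from proposition \ref{p:gauge}, with $z=1$ and $\eps=1/N$. The process $(1+\eps)^{-t}\sigma_t(g)$ is a non-negative supermartingale. Hence, with probability at least $1-\delta/2$, we have $Z_t\le B:=CN^r$ for all $t\le N$.

For the lower bound we use the martingale $W_t=\sigma_t(f)\le Z_t$, which starts from $W_0\in[d^{-\theta},1]$. Let $\tau$ be the smaller of $N$ and the first time at which $Z_t>B$. By (\ref{step}), $W_\tau-W_0$ is a sum of $NK$ martingale differences of the form
\[
\one_{t\le\tau}\,\frac{Z_{t-1}}{K}\,(\xi-\mathsf{E}_{t-1}\xi),\quad\textrm{where}\quad \xi=f(AE)\le\|A\|^q\quad\textrm{and}\quad\mathsf{E}_{t-1}\xi=\frac{W_{t-1}}{Z_{t-1}}.
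\]
For $p\le2$, martingale differences $D_i$ satisfy $\E|\sum D_i|^p\le2\sum\E|D_i|^p$ \cite{vBE}. This gives
\[
\E|W_\tau-W_0|^p\le2NK(2\Gamma B/K)^p\le CN^{1+rp}K^{1-p}.
\]
For $p\ge2$, H\"older's inequality gives $\mathsf{E}_{t-1}\xi^2\le\Gamma^{p'}(\mathsf{E}_{t-1}\xi)^{2-p'}$. Since $\E W_t^{2-p'}\le1$ by Jensen's inequality,
\[
\E(W_\tau-W_0)^2\le N(\Gamma B)^{p'}/K\le CN^{1+rp'}/K .
\]
In either case $K\ge CN^s$ ensures that $W_\tau\ge d^{-\theta}/2$ with probability at least $1-\delta/2$. On the intersection of the two events, $d^{-\theta}/2\le Z_N\le CN^r$, which proves the proposition.

In terms of $n=NK$, RMC thus achieves the error $Cn^{-1/(s+1)}\log n$. For $p\le2$ this is $Cn^{-\rho}\log n$. For $p>2$ the exponent is smaller than $\rho$, and section \ref{s:pair} shows that the loss can be real.

\section{Pooled Resampled Monte Carlo}\label{s:pool}

RMC applies each matrix to one vector and then discards it. It also tends to drop directions that have little weight now but would matter later. We remove the first weakness by keeping all the matrices in a pool, and the second by changing the resampling probabilities.

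\subsection{Algorithm}

Consider a list $x_1,\dots,x_m$ in $\R^k$. We discard zero vectors and work in the span of the others. The Lewis weights of the list are the positive solution of
\[
\omega_i^{2/q}=x_i^{\mathrm T}\Big(\sum_j\omega_j^{1-2/q}x_jx_j^{\mathrm T}\Big)^{-1}x_i .
\]
We use the following known facts. The weights exist for all $q>0$, and their sum is at most $k$. For fixed $k$ and $q$ they can be computed within a factor $2$ in $m(\log m)^{O(1)}$ operations \cite{CP,FLPS}. Finally, for all $y$ and $i$ \cite[Lemma 2.5]{MMWY},
\[
|y\cdot x_i|^q\le k^{\max(0,q/2-1)}\,\omega_i\sum_j|y\cdot x_j|^q .
\]
Let $\pi_i$ be probabilities proportional to the computed weights. A \emph{Lewis draw} from the list is the random vector $X$ equal to $\pi_i^{-1/q}x_i$ with probability $\pi_i$. For any gauge $f$ and any $y$ it satisfies
\begin{equation}\label{lewis}
\E f(X)=\sum_if(x_i),\qquad|y\cdot X|^q\le\Lambda_k\,\E|y\cdot X|^q,\qquad\Lambda_k=4k^{\max(1,q/2)}.
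\end{equation}
If the list contains only zero vectors we set $X=0$.

Let $\Lambda=\Lambda_d\Lambda_{d^2}$, $N=\lceil n^{1/2}\log n\rceil$ and $K=\lceil16\Lambda N/\delta\rceil$. Pooled RMC has three stages.
\begin{enumerate}
\item Draw $A^{(1)},\dots,A^{(n)}$ from $\mu$. The pool is the list of the $n^{-1/q}A^{(i)}$, regarded as vectors in $\R^{d^2}$. The initial population is the list of the $d^{-1/q}e_i$.
\item Repeat $N$ times: form $K$ independent pairs $(\tilde A,X)$, with $\tilde A$ a Lewis draw from the pool and $X$ an independent Lewis draw from the population. The $K$ vectors $K^{-1/q}\tilde AX$ are the new population.
\item Let $\tilde Z_N$ be the sum of $\|x\|^q$ over the final population, and return $\hat\ell_n=N^{-1}\log\tilde Z_N$.
\end{enumerate}
For fixed $d$, $q$ and $\delta$ this takes $n(\log n)^{O(1)}$ operations on real numbers. A pseudocode is given in Appendix \ref{a:code}.

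\subsection{Analysis}

\begin{proposition}\label{p:main}
The estimate $\hat\ell_n$ has the following properties.
\begin{enumerate}
\item If $\mu\in\cE_p(\Gamma)$ and $n\ge C$, then $|\hat\ell_n-\ell(q)|\le Cn^{-\rho}$ with probability at least $1-\delta$.
\item If $\mu\in\cE_2(\Gamma)$, then
\[
\kappa=\sup_u\frac{\E|u(A)|^{2q}}{(\E|u(A)|^q)^2}
\]
is finite, where $u$ ranges over the linear functionals that do not vanish almost surely. For $n\ge C\kappa$, $|\hat\ell_n-\ell(q)|\le C(\kappa/n)^{1/2}$ with probability at least $1-\delta$.
\end{enumerate}
\end{proposition}

The rest of the section proves this. We take $\lambda(\mu)=1$ and let $\hat\mu$ be the empirical law of $A^{(1)},\dots,A^{(n)}$. We first bound $\log\lambda(\hat\mu)$, and then compare it with $\hat\ell_n$.

\emph{Sorting the matrices by rarity.} Let $T$ be a measurable set of matrices. The map $u\mapsto\mu(|u|^q;T)$ is a gauge on the space of linear functionals. Functionals in its null space vanish almost surely on $T$, so we may factor them out. Let $(u_i)$ be an Auerbach basis of the quotient, and put $F_T=(\sum_i|u_i|)^q$. By (\ref{auer}), almost surely on $T$,
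\begin{equation}\label{env}
|u(A)|^q\le F_T(A)\,\mu(|u|^q;T)\ \ \textrm{for all }u,\qquad\textrm{and}\qquad\mu(F_T;T)\le d^{2\theta}.
\end{equation}
Envelopes of this kind are familiar from sampling methods for regression \cite{DDHKM}. We construct them recursively, setting
\[
T_0=\R^{d\times d},\qquad T_{j+1}=\{A\in T_j:\ F_{T_j}(A)>2^{j+1}d^{2\theta}\}.
\]
The inequalities of Markov and H\"older give
\begin{equation}\label{tails}
\mu(T_j)\le2^{-j},\qquad\mu(\|A\|^q;T_j)\le\Gamma\,2^{-j/p'}.
\end{equation}
The sampling error on the class $T_j\setminus T_{j+1}$ is measured relative to the whole of $T_j$:
\[
\eta_j=\sup\left\{\left|(\hat\mu-\mu)(|u|^q;T_j\setminus T_{j+1})\right|:\ \mu(|u|^q;T_j)\le1\right\}.
\]

We recall a standard maximal inequality \cite[Theorems 2.6.7 and 2.14.1]{VW}. If a family of functions $\phi$ satisfies $|\phi|\le F$, and their subgraphs form a Vapnik--Chervonenkis class of index $V$, then
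\begin{equation}\label{vc}
\E\sup_\phi|(\hat\mu-\mu)(\phi)|\le C_V\left(\mu(F^2)/n\right)^{1/2}.
\end{equation}
For $t\ge0$, the condition $t<|u(A)|^q$ defines a union of two half-spaces in the variables $(A,t^{1/q})$. So the functions $|u|^q$, restricted to any fixed set, have an index bounded in terms of $d$. The suprema are measurable by continuity in $u$. Since $\mu(F_{T_j}^2;T_j\setminus T_{j+1})\le2^{j+1}d^{4\theta}$, we obtain
\begin{equation}\label{eta}
\E\eta_j\le C(2^j/n)^{1/2}.
\end{equation}

Let $J$ be the largest integer with $2^J\le c_0n$, where $c_0$ is a small constant, and let $w=\sum_{j<J}\eta_j\one_{T_j}$. Summing over the classes gives $|(\hat\mu-\mu)(|u|^q;T_0\setminus T_J)|\le\mu(w|u|^q)$ for all $u$. Hence, whenever $w\le1/2$,
\begin{equation}\label{sandwich}
\hat\mu\preceq\e^{2w}\mu+\hat\mu|_{T_J}\quad\textrm{and}\quad\e^{-2w}\mu\preceq\hat\mu+\mu|_{T_J},
\end{equation}
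where we have used $1+w\le\e^{2w}$ and $\e^{-2w}\le1-w$. Apart from a set of probability $O(1/n)$, the sample is thus enclosed between two reweightings of $\mu$.

\emph{The effect of reweighting.} Let $\Phi_j=\Phi(\one_{T_j})\ge0$, with $\Phi$ as in (\ref{Phi}). These numbers are not random. We claim that
\begin{equation}\label{sum}
\sum_{j<J}2^{j/2}\Phi_j\le C\,2^{J(1/2-\rho)}.
\end{equation}
Since $\exp(\one_{T_j})\mu=\mu+(\e-1)\mu|_{T_j}$, (\ref{pert}) and (\ref{tails}) give $\Phi_j\le C2^{-j\rho}$. This proves (\ref{sum}) when $\rho<1/2$. The only other possibility is $\rho=1/2$, which occurs for $d=2$, $q\le1$ and $p=\infty$. That case is treated in Appendix \ref{a:border}.

We now apply Markov's inequality, using (\ref{tails}), (\ref{eta}) and (\ref{sum}). If $c_0$ is small enough, then with probability at least $1-\delta/2$ we have simultaneously
\[
\sum_{j<J}\eta_j\le\frac12,\qquad\Delta:=\sum_{j<J}\eta_j\Phi_j\le Cn^{-\rho},\qquad\hat\mu(\|A\|^q;T_J)\le Cn^{-1/p'},\qquad|\hat\mu|\le C .
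\]
On this event $2w$ is a convex combination of $0$ and the functions $\one_{T_j}$. Convexity and $\Phi(0)=0$ give
\[
\Phi(2w)\le2\Delta\quad\textrm{and}\quad\Phi(-2w)\ge-\Phi(2w)\ge-2\Delta .
\]
Applying (\ref{mono}) and then (\ref{pert}) to the two relations (\ref{sandwich}), we find
\[
\lambda(\hat\mu)\le\e^{2\Delta}(1+Cn^{-\rho})\quad\textrm{and}\quad\e^{-2\Delta}\le\max\{\lambda(\hat\mu),1/2\}\,(1+Cn^{-\rho}).
\]
For $n\ge C$ the second inequality forces $\lambda(\hat\mu)>1/2$. It follows that $|\log\lambda(\hat\mu)|\le Cn^{-\rho}$.

\emph{A fixed ensemble.} For the second part a single class suffices. With $F=F_{T_0}$, (\ref{env}) gives $\kappa\le\mu(F^2)<\infty$, and the definition of $F$ gives $\mu(F^2)\le C\kappa$. Let $\eta$ be the supremum of $|(\hat\mu-\mu)(|u|^q)|$ over $\mu(|u|^q)\le1$. Then $\E\eta\le C(\kappa/n)^{1/2}$ by (\ref{vc}), and $(1-\eta)\mu\preceq\hat\mu\preceq(1+\eta)\mu$ when $\eta<1$. For $n\ge C\kappa$, (\ref{mono}) therefore gives, with probability at least $1-\delta/2$,
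\[
|\log\lambda(\hat\mu)|\le C(\kappa/n)^{1/2},\qquad\lambda(\hat\mu)\ge1/2,\qquad|\hat\mu|\le C .
\]

\emph{The iteration.} We condition on the pool and write $\hat h_t=\L_{\hat\mu}^t\|\cdot\|^q\in\cC$. Let $W_t$ be the sum of $\hat h_{N-t}$ over the population after $t$ steps, so that $W_0=\nu(\hat h_N)$ and $W_N=\tilde Z_N$. Given the past, $W_t$ is the average of $K$ independent copies of $\xi=\hat h_{N-t}(\tilde AX)$, and $\mathsf{E}_{t-1}\xi=W_{t-1}$. The inequality in (\ref{lewis}) passes to mixtures. Applying it first to $\tilde A$ and then to $X$ gives
\[
\xi\le\Lambda_{d^2}\,\hat h_{N-t+1}(X)\le\Lambda W_{t-1}.
\]
Hence $\mathsf{E}_{t-1}W_t^2\le(1+\Lambda/K)W_{t-1}^2$, and the relative variance of $\tilde Z_N$ is at most $\e^{\delta/16}-1\le\delta/8$. By Chebyshev's inequality, $\tilde Z_N$ is within a factor $2$ of $\nu(\hat h_N)$ with probability at least $1-\delta/2$.

On either of the events found above, $|\hat\mu|\le C\lambda(\hat\mu)$. So (\ref{growth}) applies to $\hat\mu$ with $z=\lambda(\hat\mu)$, and
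\[
|\hat\ell_n-\log\lambda(\hat\mu)|\le C\,\frac{\log N}{N}\le Cn^{-1/2}.
\]
Since $\rho\le1/2$ and $\kappa\ge1$, this completes the proof of both parts.

\section{Examples}\label{s:ex}

In this section $S$ is the shift matrix, with $Se_i=e_{i+1}$ for $i<d$ and $Se_d=0$.

\subsection{Shear with rare feedback}

Our first example shows that the rate in proposition \ref{p:main} cannot be improved. It consists of an ensemble whose moments grow algebraically, together with a rare matrix that turns this into exponential growth.

\begin{proposition}\label{p:lower}
For every $n\ge C$ there are two ensembles in $\cE_p(\Gamma)$ with the following property. Any estimate of $\ell(q)$ based on at most $n$ draws has, for one of the two, an error of at least $cn^{-\rho}$ with probability at least $1/3$. For $q\ge1$ all the matrices involved have determinant $1$.
\end{proposition}

Let $a>0$ be a small constant. For $q\ge1$, let $\mu_0$ be concentrated on $I+aS$. For $q<1$, let $\mu_0$ give probability $1-a$ to $(1-a)^{-1/q}I$ and probability $a$ to $S$. In both cases $M_k$ grows polynomially, so $\ell(q)=0$. The corner entry of the product satisfies, for $k\ge d$,
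\[
\E\left[(A_k\cdots A_1)_{d1}^{\,q}\right]=\left[\binom{k}{d-1}a^{d-1}\right]^\theta\ge ck^r .
\]

Let $\tau=1/(3n)$. The ensemble $\mu_1$ draws from $\mu_0$ with probability $1-\tau$, and otherwise returns
\[
R=I+b\,e_1e_d^{\mathrm T},\qquad b=a\tau^{-1/(pq)}.
\]
By Minkowski's inequality, the left-hand side of (\ref{class}) is at most $(1+2a)^q$ for $q\ge1$, and at most $(1-a)^{-1}+a^q$ for $q<1$. This holds for both ensembles, and we fix $a$ so that the bound is at most $\Gamma$.

To bound $\lambda(\mu_1)$ from below, call a cycle a run of $k$ draws from $\mu_0$ followed by $R$, where $L\le k<2L$. All entries are non-negative. So the $(1,1)$ entry of a product of $m$ cycles is at least the product of the factors $b(A_k\cdots A_1)_{d1}$ of its cycles. For a given total length, different sequences of cycle lengths are disjoint events. Therefore
\[
\sum_{N\le2Lm}M_N(\mu_1)\ge Q^m,\quad\textrm{where}\quad Q=\sum_{k=L}^{2L-1}\tau(1-\tau)^k\,b^q\,ck^r\ge c\,\tau^{1/p'}L^{r+1},
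\]
provided that $d\le L\le1/\tau$. The choice $L=\lceil C\tau^{-\rho}\rceil$ is admissible for large $n$ and makes $Q\ge\e$. Letting $m\to\infty$ gives $\log\lambda(\mu_1)\ge1/(2L)\ge cn^{-\rho}$. In particular $\mu_1\in\cE_p(\Gamma)$.

We conclude with Le Cam's two-point argument \cite{Tsy}. The laws of $n$ draws from $\mu_0$ and from $\mu_1$ are within $n\tau=1/3$ in total variation. The probabilities, under the two laws, that an estimate is within less than $1/(4L)$ of the true exponent thus add up to at most $4/3$. One of them is at most $2/3$, as claimed.

\subsection{A triangular pair}\label{s:pair}

The second example shows the limits of the original RMC. For $\eps\ge0$, let
\begin{equation}\label{pair}
A=4^{1/q}\,\mathrm{diag}(\e^{\eps/q},1,\dots,1)\ \ \textrm{with probability }\tfrac14,\qquad A=S\ \ \textrm{with probability }\tfrac34 .
\end{equation}
The RMC population stays on the coordinate vectors. For $\eps=0$,
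\begin{equation}\label{hpair}
h_k(e_i)=\sum_{j=0}^{d-i}\binom kj\left(\frac34\right)^j\asymp(k+1)^{d-i}.
\end{equation}
For $\eps>0$ only $h_k(e_1)$ changes. It is multiplied by a factor between $1$ and $\e^{\eps k}$, and it is at least $\e^{\eps k}$. Hence $\ell(q)=\eps$, and the ensemble belongs to $\cE_\infty(4)$.

\begin{proposition}\label{p:pair}
RMC obeys the following lower bounds.
\begin{enumerate}
\item For the ensemble (\ref{pair}) with $\eps=0$, $\liminf_{K\to\infty}K\,\var Z_N/(\E Z_N)^2\ge cN^d$.
\item Let $n\ge C$ and $NK\le n$. There is an ensemble in $\cE_\infty(4)$ for which, with probability at least $3/4$,
\[
\left|N^{-1}\log Z_N-\ell(q)\right|\ge c\,n^{-1/(d+1)}(\log n)^{-2}.
\]
\end{enumerate}
\end{proposition}

For the first part, let $Y_t=\sigma_t(\{e_1\})$, which has mean $1/d$. The variance of $h_k(Ae_1)$ is $\frac3{16}[4h_k(e_1)-h_k(e_2)]^2\ge h_k(e_1)^2$. Keeping only the contribution of $E=e_1$ in (\ref{varid}) gives
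\[
K\,\var Z_N\ge\sum_{t=1}^N\E[Z_{t-1}Y_{t-1}]\,h_{N-t}(e_1)^2 .
\]
As $K\to\infty$, $Z_{t-1}$ tends to $\nu(h_{t-1})\asymp t^{d-1}$ in mean square, by (\ref{varid}). Since $Y_{t-1}\le Z_{t-1}$, the sum tends to a limit of order $N^{3d-2}$. Dividing by $(\E Z_N)^2\asymp N^{2d-2}$ gives the claim. The conjecture of Ref.~\cite{V} therefore needs a hypothesis such as irreducibility.

The second part is proved in Appendix \ref{a:pair}. The reason for it is that the direction $e_1$, which alone carries the exponential growth, is lost from the population after about $K^{1/d}$ steps. For $q\le1$ and $p=\infty$ the bound matches proposition \ref{p:rmc} up to logarithms. With bounded $2\times2$ matrices and $q\le1$, for instance, pooling improves the worst-case error from about $n^{-1/3}$ to $n^{-1/2}$.

\subsection{Sine maps and Gaussian matrices}

We finally turn to the ensembles used in Ref.~\cite{V}. The Jacobian matrix of the two-dimensional sine map has the law of
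\[
\begin{pmatrix}1&0\\ b\cos\psi&1\end{pmatrix}\begin{pmatrix}1&a\cos\phi\\0&1\end{pmatrix},
\]
with $\phi$ and $\psi$ independent uniform angles. For $ab\ne0$ the support contains an upper and a lower shear. The ensemble is then irreducible, and (\ref{linear}) holds for all $q>0$.

Irreducibility is lost in the shear limit $b\to0$, but the accuracy of pooled RMC is unaffected. Every $u(A)$ lies in the span of $1$, $\cos\phi$, $\cos\psi$ and $\cos\phi\cos\psi$. The $L^q$ and $L^{2q}$ quasi-norms are equivalent on this space, so $\kappa$ is bounded independently of $a$ and $b$. Also $\lambda\ge1$ because $\det A=1$. The second part of proposition \ref{p:main} thus gives an error $O(n^{-1/2})$ uniformly for bounded $a$ and $b$. The same argument applies to the three-dimensional sine map. For Gaussian matrices with any mean and covariance, $u(A)$ is an affine function of one normal variable, so $\kappa$ is bounded in terms of $q$ alone.

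\section{Discussion}\label{s:disc}

Propositions \ref{p:main} and \ref{p:lower} identify the cost of estimating $\ell(q)$ by sampling. To guarantee an accuracy $\eps$ on $\cE_p(\Gamma)$, a number of draws of order $\eps^{-(r+1)p'}$ is necessary and sufficient, and the arithmetic costs only logarithmic factors more. The exponent $r$ measures the strongest algebraic transient that a $d$-dimensional ensemble can sustain. Such a transient amplifies the effect of matrices that are too rare to appear in the sample.

The restriction to $q>0$ cannot be dropped when $\ell(q)$ is defined through the matrix norm. Let $q<0$, let $G=\mathrm{diag}(2,1/2)$, and let $R$ be the rotation by $\pi/2$. The matrix $G$ alone gives $\ell(q)=q\log2$. If $R$ replaces $G$ with probability $\tau=1/(3n)$, the identity $G^mRG^m=R$ gives $\ell(q)\ge\log(1-\tau)$. By the two-point argument used above, no estimate converges uniformly, even on bounded matrices of determinant $1$. Guarantees for negative $q$ therefore need further assumptions on the ensemble.

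Several questions remain. Our constants depend on $d$ and $q$ and have not been optimised. We have not tested pooled RMC numerically, and on well-mixing ensembles the simpler RMC may be the faster in practice. For $p>2$ we have determined the worst-case rate of RMC only when $p=\infty$ and $q\le1$. It would also be useful to know the optimal rates for the exponents associated with the smaller singular values, and for correlated matrices.

\appendix

\section{Proof of proposition \ref{p:gauge}}\label{a:gauge}

For $\zeta>\lambda=\lambda(\alpha)$, the series $f_\zeta=\sum_{N\ge0}\zeta^{-N}h_N$ defines a gauge with
\begin{equation}\label{resolvent}
f_\zeta\ge\|\cdot\|^q\quad\textrm{and}\quad\L_\alpha f_\zeta=\zeta\,(f_\zeta-\|\cdot\|^q).
\end{equation}
If $\lambda>0$, its maximum $m_\zeta$ on the sphere tends to infinity as $\zeta\downarrow\lambda$, because $\nu(h_N)\ge d^{-\theta}\lambda^N$. The functions $(f_\zeta/m_\zeta)^{1/\theta}$ are subadditive and bounded by $\|x\|^{q/\theta}$, hence equicontinuous. Along a subsequence $f_\zeta/m_\zeta$ converges uniformly on the sphere, and by (\ref{resolvent}) the limit is the required eigenfunction $f$. Its zero set is a proper subspace, which is invariant under almost all the matrices since $\L_\alpha f=\lambda f$. This proves the first part.

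For the second part we rescale $\alpha$ so that $z=1$. Let $g_0=f_{1+\eps}$, so that $\L_\alpha g_0\le(1+\eps)g_0$. We apply (\ref{auer}) and a singular value decomposition. After an orthogonal change of coordinates,
\[
g_0(x)\asymp\|Dx\|^q,\qquad D=\mathrm{diag}(s_1,\dots,s_d),\qquad s_1\ge\dots\ge s_d>0 .
\]
The ratios $s_i/s_{i+1}$ may be arbitrarily large, and we reduce them to at most $B=\eps^{-\theta/q}$. Define $D'=\mathrm{diag}(s_i')$ by
\[
s_1'=s_1,\qquad s_i'/s_{i+1}'=\min(s_i/s_{i+1},B).
\]
Divide the indices into consecutive blocks, numbered $0,\dots,m$, by cutting wherever $s_i/s_{i+1}>B$. The ratio $s_i'/s_i$ has a constant value $t_k$ on block $k$, with $1=t_0<\dots<t_m$.

Write $A=A^++A^-$, where $A^-$ consists of the entries $A_{ij}$ with $i$ in a later block than $j$. For these entries $s_i/s_j\le s_i'/s_j'\le1/B$. So $DA^-D^{-1}$ and $D'A^-D'^{-1}$ both have norm at most $\sqrt d\,\|A\|/B$. Consequently, any gauge $\phi$ with $\phi\asymp\|Dx\|^q$ or $\phi\asymp\|D'x\|^q$ satisfies
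\[
\int\phi(A^-x)\,\d\alpha\le CB^{-q}\phi(x)=C\eps^\theta\phi(x).
\]
Minkowski's inequality then gives
\begin{equation}\label{tri}
\left|\Big(\int\phi(Ax)\,\d\alpha\Big)^{1/\theta}-\Big(\int\phi(A^+x)\,\d\alpha\Big)^{1/\theta}\right|\le C\eps\,\phi(x)^{1/\theta}.
\end{equation}
In particular, $\phi=g_0$ satisfies
\begin{equation}\label{plus}
\int\phi(A^+x)\,\d\alpha\le(1+C\eps)\,\phi(x).
\end{equation}

Let $V_k$ be the span of the coordinate vectors in the blocks before $k$, and let $Q_k$ be the orthogonal projection onto $V_k^\perp$. The quotient gauges
\[
g_k(x)=\min_{v\in V_k}g_0(x+v)\asymp\|DQ_kx\|^q
\]
also satisfy (\ref{plus}). Indeed, $A^+V_k\subset V_k$, so $g_k(A^+x)\le g_0(A^+(x+v))$ for every $v\in V_k$; we integrate this and then minimise over $v$. Hence (\ref{plus}) holds for
\[
g=\sum_{k=0}^mt_k^q\,g_k\asymp\|D'x\|^q ,
\]
where the equivalence follows from $t_l^q\le\sum_{k\le l}t_k^q\le d\,t_l^q$. Applying (\ref{tri}) to $g$ gives $\L_\alpha g\le(1+C\eps)g$. The ratio of the extreme values of $g$ on the sphere is at most $C(s_1'/s_d')^q\le CB^{(d-1)q}=C\eps^{-r}$. Normalising $g$ and replacing $\eps$ by $\eps/C$ completes the proof.

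\section{The case $\rho=1/2$}\label{a:border}

We prove (\ref{sum}) for $d=2$ and $q\le1$, with $\lambda(\mu)=1$ and $\|A\|^q\le\Gamma$. Fix $1<\zeta<2$, and set $\alpha=\mu/\zeta$ and $H=\sup_{N\ge0}M_N(\alpha)\in[1,\infty)$. We show that, for every measurable $T$,
\begin{equation}\label{border}
\lambda\big(\alpha+(\e-1)\alpha|_T\big)\le1+C\min\{H\mu(T),\ \mu(T)+1/H\}.
\end{equation}
This implies $\Phi_j\le\log\zeta+C\min\{H2^{-j},2^{-j}+1/H\}$. We use the first term of the minimum when $2^j>H^2$ and the second otherwise. The resulting geometric sums give $\sum_{j<J}2^{j/2}\Phi_j\le C+C2^{J/2}\log\zeta$, with $C$ independent of $H$. Letting $\zeta\downarrow1$ proves (\ref{sum}).

The first bound in (\ref{border}) follows by expanding the product measure: for any $\beta$,
\[
M_N(\alpha+\beta)\le\sum_k\binom NkH^{k+1}|\beta|^k=H(1+H|\beta|)^N .
\]

For the second bound, note that $\lambda(\alpha)<1$. By (\ref{resolvent}) there is a gauge $g$, positive on the sphere, with $\L_\alpha g\le g$. After scaling $g$ and choosing orthogonal coordinates,
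\[
g(x)\asymp|x_1|^q+\phi(x),\quad\textrm{where}\quad\phi(x)=|x_2|^q/\chi\quad\textrm{and}\quad\chi\ge1 .
\]
Since $\|x\|^q\le C\chi g(x)$, we have $H\le C\chi$. Let $\lambda_2=\alpha(|A_{22}|^q)$. On the unit sphere $\L_\alpha^N|x_1|^q\le Cg\le C$, and
\[
\L_\alpha|x_2|^q\le\lambda_2|x_2|^q+\Gamma|x_1|^q .
\]
If $\lambda_2<1$, iterating this gives $H\le C/(1-\lambda_2)$. In all cases, therefore, $\lambda_2\ge1-C/H$.

Put $\eps=\mu(T)+1/H$ and $b=\chi\,\alpha(|A_{12}|^q;T)$. Subadditivity of $|\cdot|^q$ gives
\begin{equation}\label{flux}
cb\,\phi-C\mu(T)\,g\le\L_{\alpha|_T}\,g\le C(\mu(T)+b)\,g .
\end{equation}
By the upper bound, it is enough to show that $b\le C\eps$. Let $\L'$ be the operator associated with the restriction of $\alpha$ to the complement of $T$. The lower bound in (\ref{flux}) gives
\[
\L'g\le(1+C\eps)g-cb\,\phi .
\]
Our bounds on $\lambda_2$ and $\chi$ give
\[
\L'\phi\ge(\lambda_2-\Gamma\mu(T))\phi-\Gamma|x_1|^q/\chi\ge\phi-C\eps g .
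\]
Let $G_k$ and $P_k$ be the values of $\L'^kg$ and $\L'^k\phi$ at $x=\chi^{1/q}e_2$. Since $\L'g\le g$, we have $G_k\le C$, and hence $P_k\ge1-C\eps k$. Thus $P_k\ge1/2$ for $k<m:=\lceil c/\eps\rceil$. Summing the inequality $cbP_k\le G_k-G_{k+1}+C\eps G_k$ over these $k$ gives $bm\le C(1+\eps m)$. So $b\le C\eps$, as required.

\section{Proof of proposition \ref{p:pair}}\label{a:pair}

It remains to prove the second part. Let $\eps=n^{-1/(d+1)}$. If $N\le(\log n)^2/\eps$, take the ensemble concentrated on the orthogonal projection onto $(1,\dots,1)$. Then $\ell(q)=0$ and $Z_N=d^{-q/2}$, so the error is $c/N$, which suffices.

Otherwise $K\le\eps^{-d}(\log n)^{-2}$, and we take the ensemble (\ref{pair}). With $Y_t=\sigma_t(\{e_1\})$, we claim that
\begin{equation}\label{ext}
\P(Y_{t_1}=0)\ge0.8\quad\textrm{for some}\quad t_1\le CK^{1/d}.
\end{equation}
For large $n$ such a time satisfies $t_1\le1/\eps\le N$. Given (\ref{ext}), (\ref{hpair}) yields
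\[
\E[Z_N\one_{Y_{t_1}=0}]\le CN^{d-1}\E Z_{t_1}\le CN^{2d-2}.
\]
So, with probability at least $3/4$, $N^{-1}\log Z_N\le C(\log n)/N\le\eps/2$. Since $\ell(q)=\eps$, the proposition follows.

We now prove (\ref{ext}). At any step all $K$ matrices equal $S$ with probability $(3/4)^K$, and $Y$ then vanishes for good. This settles the case of bounded $K$, so we assume that $K$ is large. Let $t_0=\lfloor c_1K^{1/d}\rfloor$ and $t_1=t_0+\lceil C_1K^{1/d}\rceil$, with $c_1$ small and $C_1$ large.

We first show that $Z_t$ is large between these times. Since $h_1(e_i)\ge1$, $Z_t$ is a submartingale. In (\ref{varid}) with $N=t_0$, the variable $\xi=h_{t_0-t}(AE)$ is at most $Ct_0^{d-1}$, and $Z_{t-1}\mathsf{E}_{t-1}\xi=\mathsf{E}_{t-1}Z_{t_0}$. Therefore
\[
\var Z_{t_0}\le\frac{Ct_0^{d-1}}{K}\sum_{t=1}^{t_0}\E[Z_{t-1}Z_{t_0}]\le Cc_1^d\,\E Z_{t_0}^2 .
\]
For small $c_1$, Chebyshev's inequality gives $Z_{t_0}\ge2z_0$ with probability at least $0.95$, where $z_0=\E Z_{t_0}/4\ge cK^{1-1/d}$. Next, $Z_t/Z_{t_0}$ is at least the product of the ratios $Z_j/\mathsf{E}_{j-1}Z_j$ over $t_0<j\le t$, with $0/0$ read as $1$. These ratios have conditional mean $1$ and conditional variance at most $C/K$. By Doob's inequality, their product falls below $1/2$ by time $t_1$ with probability at most $4[(1+C/K)^{t_1}-1]$, which is below $0.05$ for large $K$. Hence
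\begin{equation}\label{zlow}
\P(Z_t\ge z_0\ \textrm{for all}\ t_0\le t\le t_1)\ge0.9 .
\end{equation}

We then show that a large $Z_t$ drives $Y_t$ to zero. Given the past, $Y_t$ is $y$ times a binomial variable with parameters $K$ and $\pi$, where
\[
y=4\e^\eps Z_{t-1}/K\quad\textrm{and}\quad\pi=Y_{t-1}/(4Z_{t-1})\le1/4 .
\]
For $v>0$, the number $u=1-\e^{-y/v}$ satisfies $1/u\ge v/y+1/2$. When $Z_{t-1}\ge z_0$, this gives
\[
\mathsf{E}_{t-1}\,\e^{-Y_t/v}=(1-\pi u)^K\ge\exp\left(-\frac{K\pi}{1/u-\pi}\right)\ge\exp\left(-\frac{\e^\eps Y_{t-1}}{v+z_0/K}\right).
\]
The inequality extends to $v=0$ if $\e^{-Y/0}$ is read as $\one_{Y=0}$. Define $v_{t_1}=0$ and $v_{t-1}=\e^{-\eps}(v_t+z_0/K)$. Then $1-\e^{-Y_t/v_t}$, multiplied by the indicator that $Z_j\ge z_0$ for $t_0\le j<t$, is a supermartingale on $[t_0,t_1]$. Using (\ref{zlow}), $\E Y_{t_0}\le\e^{\eps t_0}$ and $\eps t_1\le1$, we obtain
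\[
\P(Y_{t_1}>0)\le0.1+\frac{\E Y_{t_0}}{v_{t_0}}\le0.1+\frac{\e\,K}{(t_1-t_0)z_0}\le0.2
\]
when $C_1$ is large enough. This is (\ref{ext}).

\section{Pseudocode for pooled RMC}\label{a:code}

The function \textsf{prob} returns probabilities proportional to the approximate Lewis weights of a list, with zero vectors discarded. The population is rescaled at every step to avoid overflow, which does not change the estimate. If the pool or the population is entirely zero, the estimate is $-\infty$.

\medskip
\begin{tabular}{ll}
draw $A^{(1)},\dots,A^{(n)}$ & (pool)\\
$(a_i)=\textsf{prob}(A^{(1)},\dots,A^{(n)})$ & \\
$x^{(j)}=d^{-1/q}e_j,\ j=1,\dots,d$ & (initial population)\\
\textbf{for} $t=1$ \textbf{to} $N$ & \\
\quad $(\pi_j)=\textsf{prob}(x^{(1)},x^{(2)},\dots)$ & \\
\quad \textbf{for} $k=1$ \textbf{to} $K$ & \\
\qquad draw $i$ from $(a_i)$ and $j$ from $(\pi_j)$ & (Lewis draws)\\
\qquad $y^{(k)}=(nKa_i\pi_j)^{-1/q}A^{(i)}x^{(j)}$ & \\
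\quad \textbf{end} & \\
\quad $b_t=\sum_k\|y^{(k)}\|^q$ & \\
\quad $x^{(k)}=b_t^{-1/q}y^{(k)},\ k=1,\dots,K$ & (new population)\\
\textbf{end} & \\
$\hat\ell_n=N^{-1}\sum_t\log b_t$ &
\end{tabular}

\end{document}
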